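\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ov}{\overline}
\renewcommand{\leq}{\leqslant}
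\renewcommand{\geq}{\geqslant}

\title{Freeness without easiness: a Dynkin theorem for free quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The free easy quantum groups have intertwiner spaces spanned by noncrossing partitions, and their fusion rules can be read off from these partitions. We show that this structure is forced on the quantum groups containing them. Let $\HH$ be a free orthogonal easy quantum group, $U_N^+$ or a quantum reflection group, with $N\geq 9$ ($N\geq3$ is enough for $O_N^+$ and $U_N^+$). Let $\G\supset\HH$ be any compact quantum group generated by representations which remain irreducible on $\HH$. Then, in a Morita enlargement of $\Rep\G$, the intertwiners are spanned by noncrossing pair partitions and the fusion rules are free. No easiness is assumed of $\G$. As an application, we determine all the quantum groups between $O_N^+$ or $S_N^+$, acting in an arbitrary irreducible representation of dimension $M$, and $O_M^+$. There are at most three.
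\end{abstract}

\maketitle

\section{Introduction}

In 1952, E.B. Dynkin determined in \cite{Dyn} the inclusions between connected Lie groups acting irreducibly on the same space. The best known case is that of $SL_2$ in its irreducible representation of dimension $M$: The only larger connected subgroups of $SL_M$ are $SO_M$ or $Sp_M$, the group $SL_M$ itself, and $G_2$ when $M=7$. Such results identify an unknown group from a single subgroup, and N. Katz used this one in \cite{Kat} to compute the monodromy of Kloosterman sums. We are concerned here with the same problem for compact quantum groups.

By the duality theorem of S.L. Woronowicz \cite{Wor}, a compact matrix quantum group is known once its intertwiners are. T. Banica and R. Speicher singled out in \cite{BS} the \emph{easy} quantum groups, whose intertwiners are spanned by set partitions. Those which only involve noncrossing partitions are called \emph{free}. The orthogonal easy quantum groups were classified in \cite{BS}, \cite{Web} and \cite{RW}, and seven of them are free. A. Freslon and M. Weber showed in \cite{FW} how to compute fusion rules from partitions, which unified the results of \cite{Ban96}, \cite{Ban97}, \cite{Ban99} and \cite{BV}. They also sharpened the \emph{freeness conjecture} of T. Banica and R. Vergnioux, according to which noncrossing partitions should produce free fusion rules. That problem was then settled by A. Freslon \cite{Fre14}, \cite{Fre17}.

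In these works, the partitions are part of the hypothesis. If we only know that $\G$ \emph{contains} an easy quantum group, its intertwiners are linear combinations of partitions with unknown coefficients, and the first new one may have any number of legs. Non-easy examples do occur, as shown by L. Maassen \cite{Maa} and by D. Gromada and M. Weber \cite{GW1}, \cite{GW2}.

We will prove that above an \emph{irreducible} free quantum group, noncrossing partitions are the only possibility. Let $\HH$ be as in the abstract, and let $\G\supset\HH$ be generated by representations whose restrictions to $\HH$ are irreducible. These may be any irreducible representations of $\HH$. Our main results, Theorems \ref{ThmMain} and \ref{ThmQG}, realize $\Rep\G$ as the category of endomorphisms of one vertex in a $2$-category. This $2$-category contains distinguished $1$-morphisms, called \emph{atoms}, with the following properties:
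\begin{itemize}
\item The intertwiners between products of atoms are spanned by noncrossing pair partitions.
\item The irreducible representations of $\G$ of dimension greater than one are indexed by closed words in the atoms, up to an explicit equivalence.
\item Their tensor products are given by concatenation and cancellation of words. In particular, they are multiplicity-free.
\end{itemize}
The additional vertices are needed even for $\G=S_N^+$, whose atom has dimension $\sqrt N$.

For $O_N^+$ and $S_N^+$ we obtain a complete list (Theorem \ref{ThmDynkin}). If $\HH_u\subset O_M^+$ is the image of one of them in an irreducible representation $u$, then the only closed quantum subgroups of $O_M^+$ containing $\HH_u$ are
\begin{equation*}
\HH_u,\qquad \pm\HH_u\qquad\text{and}\qquad O_M^+ .
\end{equation*}
This is the free counterpart of Dynkin's theorem on $SL_2$, and it has no exceptional case.

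One may also view the main theorem as a Nielsen--Schreier theorem for tensor subcategories which are not full. The \emph{full} subcategories, which correspond to quotients instead of overgroups, were classified for free unitary quantum groups by A. Freslon and M. Weber \cite{FW2} and by M. Hoshino and K. Kitamura \cite{HK}. A full subcategory is determined by its objects, so that these papers can work with known fusion rules. In our situation the fusion rules are what has to be found.

The proof has two independent parts. First, an unexpected intertwiner with four legs always allows us to cut a generator into shorter pieces. Here we use the Fourier transform of subfactor theory, D. Bisch's description of intermediate subfactors \cite{Bis} and the positivity of convolution \cite{Liu}. The question is a relative of M. Muzychuk's study of subschemes of Johnson schemes \cite{Muz}. Second, pieces which cannot be cut satisfy no further relation, whatever the number of legs. The partial traces of a shortest relation are multiples of Jones--Wenzl projections, an observation familiar from the work of V. Jones \cite{Jon}. We show that this contradicts an elementary inequality between $2\times2$ matrices.

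The paper is organized as follows. Section \ref{SecWords} contains the computations, all of which take place in the free product of a Temperley--Lieb category with a group. Section \ref{SecQG} relates this category to free quantum groups and builds the $2$-category. Atoms are introduced in Section \ref{SecAtoms}, where we prove the main theorems. In Section \ref{SecSpecial} we specialize to $O_N^+$ and $S_N^+$, and we list the cases which our argument does not reach.

\section{Words and their Fourier transform}\label{SecWords}

Throughout the paper, $q>1$ is a real number such that
\begin{equation*}
\delta=q+q^{-1}\geq3 .
\end{equation*}
We set $z=q^{-2}$, so that $z\leq(7-3\sqrt5)/2<0.1459$. The quantum integers $[n]=q^{n-1}(1-z^n)/(1-z)$ satisfy
\begin{equation}\label{EqRatio}
q^l\leq\frac{[n+l]}{[n]}\leq\frac{q^l}{1-z}\qquad(n\geq1,\ l\geq0).
\end{equation}
We also set $\lambda_j=[j][j+1]$, and note that $\lambda_m-\lambda_j=[m-j][m+j+1]$. We follow \cite{NT} for rigid C*-tensor categories. The intrinsic dimension is denoted by $d$, the categorical trace by $\Tr$ and its normalization by $\tr$. The sign $\otimes$ is often omitted between objects.

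\subsection{The ambient category}

Let $x=\C^2$, with orthonormal basis $e_+,e_-$, and let
\begin{equation*}
\xi=q^{1/2}e_+\otimes e_-+q^{-1/2}e_-\otimes e_+ .
\end{equation*}
This vector generates the Temperley--Lieb category $\TL$ with loop value $\delta$, which is the representation category of $SU_{-1/q}(2)$. The operator $\delta^{-1}\xi\xi^*$ is the \emph{Jones projection}. The simple object $x_a\subset x^{\otimes a}$ is the joint kernel of the Jones projections on adjacent factors, and $d(x_a)=[a+1]$.

Let $\Gamma$ be a discrete group and let $\TT=\TL*\Gamma$ be the representation category of the free product of $SU_{-1/q}(2)$ with the dual of $\Gamma$. By \cite{Wan}, its simple objects are the words
\begin{equation}\label{EqWord}
Z=g_0x_{a_1}g_1\cdots x_{a_r}g_r,\qquad r\geq0,\quad a_i\geq1,\quad g_i\in\Gamma,\quad g_1,\dots,g_{r-1}\neq1 .
\end{equation}
The \emph{length} of $Z$ is $|Z|=a_1+\dots+a_r$, and its \emph{cut points} are the integers $s_i=a_1+\dots+a_i$ for $0\leq i\leq r$. Erasing the letters of $\Gamma$ defines a unitary tensor functor $\TT\to\TL$.

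Let us fix a word $Z$ of length $k\geq1$, and write $d=d(Z)$ and $Z_i=g_0x_{a_1}\cdots x_{a_i}g_i$. Then $Z\ov Z=W_0\oplus\dots\oplus W_k$, where $W_0=1$ and
\begin{equation*}
W_{s_{i-1}+j}=Z_{i-1}\,x_{2j}\,\ov{Z_{i-1}}\qquad(1\leq j\leq a_i).
\end{equation*}
The object $W_J$ is simple of length $2J$. We can therefore identify $\A(Z)=\End(Z\ov Z)$ with the algebra of functions on $\{0,\dots,k\}$, with trace $\Tr(f)=\sum_Jd(W_J)f(J)$. Its minimal projections are denoted by $E_J$.

Let $R:1\to\ov ZZ$ be the standard duality morphism. The \emph{Fourier transform} of $f\in\A(Z)$ is its rotation
\begin{equation*}
\widehat f=(R^*\otimes1\otimes1)(1\otimes f\otimes1)(1\otimes1\otimes R)\in\A(\ov Z).
\end{equation*}
It preserves the inner product defined by $\Tr$ (Plancherel's formula), and $\widehat f(0)=\Tr(f)/d$. Let $\mu=1\otimes R^*\otimes1$ be the multiplication of the algebra $Z\ov Z$. The \emph{convolution} $f*g=\mu(f\otimes g)\mu^*$ has Fourier transform $\widehat f\,\widehat g$, and it is positive when $f$ and $g$ are.

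\subsection{Nested diagrams}

For $0\leq t\leq k$, let $B_t\in\A(Z)$ be the diagram on $2k$ strands with $t$ through-strands on each side and $k-t$ nested caps and cups in the middle. Thus $B_k=1$ and $B_0=dE_0$. Rotating the picture gives
\begin{equation}\label{EqRotation}
\widehat{B_t}=B_{k-t}\in\A(\ov Z).
\end{equation}

\begin{lem}\label{LemValues}
Let $t=s_{i-1}+n$ with $0\leq n\leq a_i$. Then $B_t(J)=0$ for $J>t$. For $J\leq s_i$, we have
\begin{equation*}
B_t(J)=\frac{d}{d(Z_i)}\prod_{m=n+1}^{a_i}\frac{\lambda_m-\lambda_j}{[m]^2},\qquad\text{where }j=\max(J-s_{i-1},0).
\end{equation*}
\end{lem}

\begin{proof}
We have $B_t=c^*c$, where $c$ applies $k-t$ nested caps. The target of $c$ only contains words of length at most $2t$, which gives the first assertion. The first $k-s_i$ caps produce $d/d(Z_i)$ times the projection onto $Z_i\ov{Z_i}$. For $J\leq s_i$, the summand $W_J$ lies in $Z_{i-1}x_{2j}\ov{Z_{i-1}}$. Each further cap is a map $x_mx_m\to x_{m-1}x_{m-1}$. It kills $x_{2m}$, and for $j<m$ it sends the trivalent vertex with third leg $x_{2j}$ to the trivalent vertex with the same third leg. By \cite{KL}, the squared norm of the first vertex is
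\begin{equation*}
\theta(m,m,2j)=\frac{[m+j+1]!\,[m-j]!\,[j]!^2}{[m]!^2\,[2j]!}.
\end{equation*}
The cap therefore multiplies squared norms on $x_{2j}$ by $[m-j][m+j+1]/[m]^2$.
\end{proof}

In particular $B_t(t)>0$, so that the $B_t$ form a triangular basis of $\A(Z)$. By \eqref{EqRotation}, the Fourier transforms of $Z$ and $\ov Z$ are inverse to each other. If $s$ is a cut point, then $B_s$ is a multiple of the indicator function of $\{0,\dots,s\}$, and $(B_t)_{t\geq s}$ is a basis of the functions which are constant on this set.

\begin{lem}\label{LemOne}
Let $a=a_r$ and $\kappa=[2]/([a][a+2])$. For every $f\in\A(Z)$,
\begin{equation*}
\widehat f(1)=\frac1d\sum_{J=0}^kd(W_J)f(J)(1-\kappa\lambda_j),\qquad\text{where }j=\max(J-s_{r-1},0).
\end{equation*}
If $f$ is a projection and $f(k)=0$, then $\widehat f(1)\geq\frac45\Tr(f)/d$.
\end{lem}

\begin{proof}
The projection $E_1\in\A(\ov Z)$ is a combination of $B_0$ and $B_1$. Its transform is thus a combination of $B_k$ and $B_{k-1}$, which is an affine function of $\lambda_j$. This function takes the value $[3]/d$ at $0$ and has trace zero. The indices $J$ with a given $j$ have total weight $d(Z_{r-1})^2[2j+1]$, and
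\begin{equation*}
\sum_{j=0}^a[2j+1]=[a+1]^2,\qquad\sum_{j=0}^a[2j+1]\lambda_j=\frac{[a][a+1]^2[a+2]}{[2]}.
\end{equation*}
Hence $\widehat{E_1}=[3](1-\kappa\lambda_j)/d$, and the formula follows from $[3]\widehat f(1)=\Tr(f\widehat{E_1})$. If $J<k$, then $\kappa\lambda_j\leq[2][a-1]/[a+2]\leq z+z^2<1/5$.
\end{proof}

\begin{lem}\label{LemTrivalent}
If $a_1\geq2$, the component $W_1W_1\to W_1$ of the multiplication $\mu$ is non-zero.
\end{lem}

\begin{proof}
Since $W_1$ lies in the subalgebra $Z_1\ov{Z_1}$, we may assume that $Z=x_{a_1}$. If the component vanishes, then $E_1*E_1$ is supported on $\{0,2\}$. Its trace is $[3]^2/d$ and its value at $0$ is $[3]/d$. Applying Lemma \ref{LemOne} to both sides of $\widehat{E_1}(1)^2=\widehat{E_1*E_1}(1)$, we get
\begin{equation*}
(1-\kappa\lambda_1)^2=1-\Big(1-\frac1{[3]}\Big)\kappa\lambda_2 .
\end{equation*}
As $\lambda_2=[3]\lambda_1$, this gives $\kappa\lambda_1=3-[3]<0$, which is absurd.
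\end{proof}

The next lemma will tell us that certain coefficients of a projection in the basis $(B_t)$ cannot vanish.

\begin{lem}\label{LemDegree}
Let $b\in\{0,1\}$ and let $f:\{b,\dots,a\}\to\{0,1\}$ be non-constant. No polynomial of degree less than $a-b$ takes the value $f(j)$ at $\lambda_j$ for all $j$.
\end{lem}

\begin{proof}
Replacing $f$ by $1-f$ if necessary, we assume that $f(b)=0$. The coefficient of degree $a-b$ of the Lagrange polynomial is $\sum_jf(j)w_j$, where $w_j=\prod_{m\neq j}(\lambda_j-\lambda_m)^{-1}$. We have
\begin{equation*}
|w_j|=\frac{[2j+1]\,[j+b]!}{[j-b]!\,[a-j]!\,[a+j+1]!}.
\end{equation*}
For $b<j<a$, it follows from \eqref{EqRatio} that
\begin{equation*}
\frac{|w_{j+1}|}{|w_j|}=\frac{[2j+3]}{[2j+1]}\cdot\frac{[j+b+1]}{[j-b+1]}\cdot\frac{[a-j]}{[a+j+2]}\leq\frac{z^{j-b}}{(1-z)^2}<\frac12 .
\end{equation*}
The first non-zero term of the sum is thus larger in modulus than all the others together.
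\end{proof}

\subsection{Subalgebras stable under the Fourier transform}

We now come to the result which will allow us to shorten generators.

\begin{prop}\label{PropFourier}
Let $\B\subset\A(Z)$ and $\B'\subset\A(\ov Z)$ be unital $*$-subalgebras which are exchanged by the Fourier transform. If $\dim\B>2$, then one of the following holds:
\begin{enumerate}
\item $a_1\geq2$ and $E_1\in\B$.
\item $Z$ has a cut point $0<s<k$ such that $\B'$ contains the indicator function of $\{0,\dots,k-s\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Both algebras contain $E_0$ and are stable under convolution. Let $s$ be the largest cut point such that every element of $\B$ is constant on $\{1,\dots,s\}$. Since $\dim\B>2$, we have $s<k$. Let $s+a$ be the next cut point, and choose a projection $f=\sum_tc_tB_t$ in $\B$ which is not constant on $\{1,\dots,s+a\}$.

\emph{Case 1: $s=0$.} Then $a=a_1\geq2$. On $\{1,\dots,a\}$ the function $B_0$ vanishes, and each $B_t$ with $t\geq2$ is a polynomial in $\lambda_J$ of degree less than $a-1$. Lemma \ref{LemDegree} with $b=1$ gives $c_1\neq0$. By \eqref{EqRotation},
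\begin{equation*}
\widehat f(k-1)-\widehat f(k)=c_1B_{k-1}(k-1)\neq0 .
\end{equation*}
Hence $\B'$ contains a projection $h$ with $h(k)=0$ and $h(k-1)=1$. It satisfies
\begin{equation*}
\frac{\Tr(h)}{d^2}\geq\frac{[2a-1]}{[a+1]^2}\geq z(1-z).
\end{equation*}
Suppose that $\widehat h(J)=\widehat h(1)$ for some $J\geq2$. We have $d(W_J)\geq[5]\geq z^{-2}$. Plancherel's formula and Lemma \ref{LemOne}, applied to $\ov Z$, then give
\begin{equation*}
\Tr(h)\geq z^{-2}\,\frac{16}{25}\,\frac{\Tr(h)^2}{d^2}\geq\frac{16}{25}\,\frac{1-z}{z}\,\Tr(h)>\Tr(h).
\end{equation*}
This is impossible, so that $\widehat h\in\B$ separates $1$ from every $J\geq2$. Since $E_0\in\B$, we get $E_1\in\B$.

\emph{Case 2: $s>0$.} Changing the value $f(0)$, we may assume that $f$ is constant on $\{0,\dots,s\}$, so that $c_t=0$ for $t<s$. On $\{s,\dots,s+a\}$ the function $f$ is not constant, whereas each $B_t$ with $t>s$ is a polynomial in $\lambda_{J-s}$ of degree less than $a$. Lemma \ref{LemDegree} with $b=0$ gives $c_s\neq0$. By \eqref{EqRotation}, the function $\widehat f$ vanishes above $k-s$ but not at $k-s$.

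Let $h\in\B'$ be the support projection of $\widehat f$ and let $p\geq h$ be the indicator function of $\{0,\dots,k-s\}$. Since $h(k-s)=1$,
\begin{equation*}
\frac{\Tr(h)}{\Tr(p)}\geq\frac{[2a+1]}{[a+1]^2}\geq1-z>\frac12 .
\end{equation*}
The function $\widehat p$ is supported on $\{0,\dots,s\}$. If $g=gp$, then $\widehat g$ is constant on that set, with value $\Tr(g)/d$. Hence $p*g=\Tr(g)p/d$. The positivity of convolution now yields
\begin{equation*}
\frac{2\Tr(h)-\Tr(p)}{d}\,p=h*p-p*(p-h)\leq h*h\leq p*p=\frac{\Tr(p)}{d}\,p .
\end{equation*}
Thus $p$ is the support projection of $h*h$, and it belongs to $\B'$.
\end{proof}

\subsection{An inequality for the Jones projection}\label{SubsecDrift}

In this subsection, objects of $\TT$ are viewed in $\TL$. Each of them is then a Hilbert space, which is a direct sum of copies of the spaces $x_a\subset x^{\otimes a}$. We define three positive operators on it:
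\begin{itemize}
\item $\pi$ is the projection onto the copies of $x_0$.
\item $\alpha$ is zero on $x_0$. On $x_a$ with $a\geq1$, it is the compression of the projection onto $e_+$ in the \emph{first} factor.
\item $\omega$ is defined in the same way with the \emph{last} factor.
\end{itemize}
On a product of two objects, we also define a positive operator $\varepsilon$. On $x_a\otimes x_b$, it is the compression of the Jones projection acting on the last factor of $x_a$ and the first factor of $x_b$, and it is zero if $ab=0$. Note that $\pi$ and $\varepsilon$ are morphisms of $\TL$, while $\alpha$ and $\omega$ are not.

Let $\rho$ be the modular operator, which acts as $\mathrm{diag}(q,q^{-1})$ on every factor $x$. We denote by $\tau$ and $\tau'$ the states whose densities are proportional to $\rho$ and $\rho^{-1}$. These are the states induced by a standard duality vector on its left and right leg respectively.

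\begin{lem}\label{LemDrift}
The following hold:
\begin{enumerate}
\item $\alpha\leq\omega$ and $\omega\otimes1\leq1\otimes(\alpha+\pi)+\dfrac{\delta}{q-q^{-1}}\,\varepsilon$.
\item $\tr(\varepsilon)\leq\delta^{-2}$.
\item If $Z\in\TT$ is simple of positive length, then $\tr(\pi)\leq\delta^{-2}$ and
\begin{equation*}
\tau(1-\omega)=\tau'(\alpha+\pi)\leq\begin{cases}z/(1+z)&\text{if $|Z|$ is odd,}\\ \delta^{-2}+2z^2&\text{if $|Z|$ is even.}\end{cases}
\end{equation*}
\end{enumerate}
\end{lem}

\begin{proof}
Let $P$ be the projection of $x$ onto $e_+$. The operator $(q-q^{-1})^{-1}\xi\xi^*-P\otimes1+1\otimes P$ vanishes on $e_+\otimes e_+$ and $e_-\otimes e_-$. On the two remaining basis vectors, its matrix is
\begin{equation*}
\frac{1}{q-q^{-1}}\begin{pmatrix}q^{-1}&1\\1&q\end{pmatrix}\geq0 .
\end{equation*}
Compressing this inequality to $x_a$, where the Jones projections vanish, gives $\alpha\leq\omega$. Compressing it to $x_a\otimes x_b$ gives the second inequality of (1), which is trivial if $ab=0$.

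The partial traces of the projection onto $x_a$ over all strands but the first, or all strands but the last, are scalars. The normalized trace of $\varepsilon$ on $x_a\otimes x_b$ is therefore $\delta^{-2}$ whenever $ab\neq0$, whence (2).

For (3), write $Z=x_{a_1}\otimes U$ in $\TL$. The multiplicity of $x_0$ in $Z$ is that of $x_{a_1}$ in $U$, which is at most $d(U)/[a_1+1]$. Thus $\tr(\pi)\leq[a_1+1]^{-2}\leq\delta^{-2}$. Reversing the order of the factors and exchanging $e_+$ with $e_-$ preserves $x_a$, inverts $\rho$ and exchanges $1-\omega$ with $\alpha+\pi$. This proves the equality.

It remains to estimate $\tau(1-\omega)$ on $x_a$. It equals $1$ for $a=0$ and $z/(1+z)$ for $a=1$. In general, $x_a$ has an orthonormal basis $v_0,\dots,v_a$, where $v_i$ is a combination of the sign sequences with $i$ minus signs. In $v_i$, replacing an adjacent pair $-+$ by $+-$ multiplies the squared coefficient by $z$. Moving a final minus sign to the front is injective and divides the squared coefficient by $z^{a-i}$. Hence $\langle v_i,(1-\omega)v_i\rangle\leq z^{a-i}$, and this number is zero for $i=0$. The weight of $v_i$ in $\tau$ is at most $z^i$. For $a\geq2$ we obtain
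\begin{equation*}
\tau(1-\omega)\leq az^a\leq2z^2\leq z/(1+z).
\end{equation*}
We conclude by averaging over the summands $x_a$ of $Z$, for all of which $a$ has the parity of $|Z|$.
\end{proof}

\section{Quantum groups and $2$-categories}\label{SecQG}

\subsection{Free quantum groups}

All we need to know about the free quantum groups is that their representation categories map to some $\TT$ in the following way.

\begin{de}
A \emph{free model} of a compact quantum group $\HH$ is a unitary tensor functor $\Rep\HH\to\TL*\Gamma$, for some group $\Gamma$ and some $\delta\geq3$, which sends irreducible representations to simple objects.
\end{de}

\begin{prop}\label{PropModels}
The following quantum groups have a free model:
\begin{enumerate}
\item $O_N^+$ and $U_N^+$ for $N\geq3$, with $\delta=N$.
\item $B_N^+$, $B_N'^+$ and $B_N^{\#+}$ for $N\geq4$, with $\delta=N-1$.
\item $S_N^+$, $S_N'^+$, $H_N^+$ and the quantum reflection groups $H_N^{s+}$ for $N\geq9$, with $\delta=\sqrt N$.
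\end{enumerate}
\end{prop}

\begin{proof}
We have $\Rep O_N^+\simeq\TL$ by \cite{Ban96}, and $\Rep U_N^+$ is a full subcategory of $\TL*\Z$ by \cite{Ban97}. The category $\Rep S_N^+$ is the even part of $\TL$ \cite{Ban99}. By \cite{LT}, $\Rep H_N^{s+}$ is the full subcategory of $\TL*\Z_s$ generated by the objects $xgx$. (The sign of the deformation parameter plays no role there, because group letters only occur after an odd number of strands.) By \cite{Rau} and \cite{Web}, we have $B_N^+\simeq O_{N-1}^+$, and $B_N^{\#+}$ is its free product with $\Z_2$. Finally, $B_N'^+$ and $S_N'^+$ are the direct products of $B_N^+$ and $S_N^+$ with $\Z_2$, and restriction to the first factor preserves irreducibility.
\end{proof}

\subsection{Saturation}

By a \emph{$2$-category} we mean a rigid C*-$2$-category with simple units, closed under direct sums and subobjects. Its $0$-cells are called \emph{vertices}. The composition of $1$-morphisms is written as a tensor product, and writing a product implies that it is defined. A tensor category is a $2$-category with one vertex.

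\begin{de}
Let $F:\QQ\to\TT$ be a unitary $2$-functor. A $1$-morphism $Y$ is \emph{straight} if $F(Y)$ is simple, and we then set $|Y|=|F(Y)|$. We say that $\QQ$ is a \emph{$2$-category over $\TT$} if it is generated by straight $1$-morphisms.
\end{de}

The functor $F$ is faithful on $2$-morphisms, and we identify them with their images. For a simple object, a solution of the conjugate equations is standard as soon as its two morphisms have the same norm. Moreover, standard solutions pass to tensor products and summands (see \cite[Section 2.2]{NT}). For a $2$-category over $\TT$, it follows that $F$ preserves standard solutions, dimensions and partial traces. The same is true of $\TT\to\TL$. In particular, a straight $1$-morphism of length zero has dimension one and is invertible.

Recall that a \emph{Q-system} is a C*-Frobenius algebra, the basic example being $Y\ov Y$.

\begin{de}
A $2$-category $\QQ$ over $\TT$ is \emph{saturated} if it has the following property. Let $A$ be a Q-system in $\QQ$, let $Z\in\TT$ be simple and let $\vartheta:F(A)\to Z\ov Z$ be a unitary isomorphism of Q-systems. Then there are a $1$-morphism $Y$ with $F(Y)\simeq Z$ and a unitary $A\to Y\ov Y$ whose image is $\vartheta$.
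\end{de}

\begin{prop}\label{PropSaturation}
Every $2$-category over $\TT$ is a full sub-$2$-category of a saturated one.
\end{prop}

\begin{proof}
We use the Q-system completion of \cite{CHJP}, whose vertices are the Q-systems and whose $1$-morphisms are the bimodules. The functor $F$ extends to the completions. Let us add to $\QQ$ a copy of the vertex $A$ for each triple $(A,Z,\vartheta)$ as above. Its unit is simple, because $A$ contains the trivial $1$-morphism only once. In the completion of $\TT$, the module $Z$ is an equivalence between the vertex $F(A)$ and the original vertex. Transporting along these equivalences, we obtain an extension of $F$ with values in $\TT$.

The $1$-morphism $Y$ required by the definition is $A$, seen as a right module over itself. Any $A$-$A'$-bimodule $M$ is a summand of the free bimodule $AMA'$. The enlarged $2$-category is thus generated by $\QQ$ and the straight $1$-morphisms $Y$ and $\ov Y$. Nothing has changed between the old vertices. We repeat this construction countably many times and take the union.
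\end{proof}

\section{From atoms to representations}\label{SecAtoms}

In this section, $\QQ$ is a saturated $2$-category over $\TT$.

\subsection{Atoms}

Our first task is to replace the given generators by better ones.

\begin{de}
An \emph{atom} is a straight $1$-morphism $Y$ such that $\dim\End(Y\ov Y)=2$.
\end{de}

An atom has positive length, hence dimension at least $\delta$. Straight $1$-morphisms of length one are atoms, but atoms may be longer. The class of atoms is stable under conjugation, and under multiplication by invertible $1$-morphisms on either side.

\begin{prop}\label{PropGeneration}
Every straight $1$-morphism of positive length is a summand of a product of atoms.
\end{prop}

\begin{proof}
Let $Y$ be straight of length $k\geq1$, with $F(Y)=Z$ as in \eqref{EqWord}, and assume that it is not an atom. By induction, it is enough to embed $Y$ in a product of two straight $1$-morphisms of smaller positive length. We apply Proposition \ref{PropFourier} to $\B=\End(Y\ov Y)$ and $\B'=\End(\ov YY)$.

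In case (1), the summand $W_1=g_0x_2g_0^{-1}$ of $Z\ov Z$ comes from $\QQ$. Consider the Q-system $(g_0x)\ov{(g_0x)}=1\oplus W_1$. The only non-trivial components of its multiplication are $W_1W_1\to1$ and $W_1W_1\to W_1$, and both lie in one-dimensional morphism spaces of $\TT$. These spaces contain non-zero morphisms of $\QQ$, namely the components of the multiplication of $Y\ov Y$ (see Lemma \ref{LemTrivalent}). The Q-system thus comes from $\QQ$, and saturation gives a $1$-morphism $Y_1$ with image $g_0x$. Now $\End(\ov{Y_1}Y)\simeq\Hom(Y_1\ov{Y_1},Y\ov Y)$ has dimension two. The image of $\ov{Y_1}Y$ has exactly two simple summands, of lengths $k+1$ and $k-1$. Hence $\ov{Y_1}Y$ contains a straight $Y_2$ of length $k-1$, and $Y\subset Y_1Y_2$ by Frobenius reciprocity.

In case (2), write $Z=Z'Z''$ with $|Z'|=s$. Inserting the duality morphism of $Z'$ embeds $\ov{Z''}Z''$ as a subalgebra of $\ov ZZ$, and the projection onto it belongs to $\B'$. This Q-system therefore comes from $\QQ$. By saturation, the embedding is the image of a $2$-morphism $\ov{Y_2}Y_2\to\ov YY$, where $F(Y_2)\simeq Z''$. Rotating it, we get an endomorphism of $Y\ov{Y_2}$ whose image is a non-zero multiple of the projection of $Z'Z''\ov{Z''}$ onto $Z'$. Its range $Y_1$ is straight of length $s$, and $Y\subset Y_1Y_2$.
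\end{proof}

\begin{lem}\label{LemPair}
A product $YY'$ of two atoms is either simple, or the sum of an invertible $1$-morphism and a simple non-invertible one.
\end{lem}

\begin{proof}
We have $\ov YY=1\oplus A$ and $Y'\ov{Y'}=1\oplus A'$, with $A$ and $A'$ simple and non-trivial. Since $\End(YY')\simeq\Hom(\ov YY,Y'\ov{Y'})$, the product $YY'$ is simple unless $A\simeq A'$, in which case it has two simple summands.

Assume that $A\simeq A'$, and let $Z=F(Y)$ and $k=|Z|$. The longest summand of $F(Y')\ov{F(Y')}$ determines $F(Y')$ up to its last letter. Hence $F(Y')\simeq\ov Zg$ for some $g\in\Gamma$, and $\End(YY')\subset\A(Z)$. Let $f$ be the minimal projection of $\End(YY')$ such that $f(k)=0$. The function $|\widehat f|^2$ belongs to $\End(\ov YY)$, so it is constant on $\{1,\dots,k\}$. By Lemma \ref{LemOne}, we have $|\widehat f|\geq\frac45\Tr(f)/d(Z)$ everywhere. Plancherel's formula gives $\Tr(f)\geq\frac{16}{25}\Tr(f)^2$, so that $\Tr(f)<2$. This forces $f=E_0$. The two summands therefore have dimensions $1$ and $d(Z)^2-1$.
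\end{proof}

\subsection{The $1$-morphism associated to a word}

\begin{de}
A pair of atoms $(Y,Y')$ is \emph{matched} if $YY'$ contains an invertible $1$-morphism $g$. An embedding $g\to YY'$ is then called a \emph{cup}. For a word $w=(Y_1,\dots,Y_m)$ of composable atoms, we denote by $u_w$ the orthogonal complement in $Y_1\cdots Y_m$ of the ranges of the cups of all its adjacent matched pairs. We set $u_\emptyset=1$.
\end{de}

By Lemma \ref{LemPair}, $g$ is unique and the cup is unique up to a scalar. Moreover $Y'\simeq\ov Yg$, and the cup is then a duality morphism of $Y$.

Let us call \emph{run} a word in which all adjacent pairs are matched. The product of a run beginning with $Y$ is isomorphic to an alternating product $Y\ov YY\cdots$, followed by an invertible $1$-morphism. Under this isomorphism, $u_w$ is the range of the Jones--Wenzl projection with loop value $d(Y)$. For a general word, $u_w$ is the tensor product of the $1$-morphisms associated to its maximal runs.

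Two properties follow from those of Jones--Wenzl projections. Let $Y$ and $Y'$ be atoms and let $v$ and $v'$ be possibly empty words. First, if $q_Y>1$ is defined by $q_Y+q_Y^{-1}=d(Y)$, then
\begin{equation}\label{EqGrowth}
d(u_{vY})\geq q_Y\,d(u_v)\qquad\text{and}\qquad d(u_{Yv})\geq q_Y\,d(u_v).
\end{equation}
Second, the Clebsch--Gordan rule $x_ax_b\simeq x_{a+b}\oplus x_{a-1}x_{b-1}$ gives
\begin{equation}\label{EqFusion}
u_{vY}\otimes u_{Y'v'}\simeq\begin{cases}u_{vYY'v'}&\text{if $(Y,Y')$ is not matched,}\\ u_{vYY'v'}\oplus(u_v\otimes g\otimes u_{v'})&\text{if $g\subset YY'$ is invertible.}\end{cases}
\end{equation}
We can absorb $g$ into a neighbouring atom and iterate. Hence $u_w\otimes u_{w'}$ is a sum of $1$-morphisms $u_{w''}$, where the words $w''$ are non-empty, have pairwise different numbers of letters and are not longer than $ww'$, together with at most one invertible $1$-morphism.

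\subsection{Irreducibility}

Nothing so far excludes further relations between the atoms. The next proposition shows that there are none.

\begin{prop}\label{PropNoRelation}
If $w$ is not empty, then $u_w$ has no invertible summand.
\end{prop}

\begin{proof}
Let $w=(Y_1,\dots,Y_m)$ be a counterexample with $m$ minimal. By Lemma \ref{LemPair}, we have $m\geq3$. After multiplying $Y_m$ by an invertible $1$-morphism, there is an isometry $T:1\to u_w$. We see $T$ as a unit vector in the Hilbert space $F(Y_1)\otimes\dots\otimes F(Y_m)$. For an operator $y$ on the $i$-th factor, we write $\langle y\rangle_i=\langle T,yT\rangle$, and likewise $\langle y\rangle_{i,i+1}$ for two factors. We will estimate these numbers for the operators of Subsection \ref{SubsecDrift}.

\emph{Step 1: one or two legs.} Let $v$ consist of one or two consecutive letters of $w$. Closing all the other legs of $TT^*$ gives an element $D\in\End(u_v)$ of trace one. For any morphism $y$ of $\TL$ acting on the legs of $v$, we have $\langle T,yT\rangle=\Tr(Dy)$. Since $u_v$ is simple by Lemma \ref{LemPair}, $D$ is the projection onto $u_v$ divided by $d(u_v)$. For one letter, Lemma \ref{LemDrift} gives
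\begin{equation}\label{EqPi}
\langle\pi\rangle_i\leq\delta^{-2}\leq1/9 .
\end{equation}
For two letters, there are three possibilities.
\begin{itemize}
\item The pair is not matched. Then $\langle\varepsilon\rangle_{i,i+1}=\tr(\varepsilon)\leq\delta^{-2}$.
\item It is matched and $|Y_i|=1$. Then $u_v$ is the kernel of $\varepsilon$, so that $\langle\varepsilon\rangle_{i,i+1}=0$.
\item It is matched and $|Y_i|\geq2$. Then $d(Y_i)\geq[3]\geq8$ and $d(u_v)=d(Y_i)^2-1$, so that $\langle\varepsilon\rangle_{i,i+1}\leq\frac{64}{63}\delta^{-2}$.
\end{itemize}
We have $\delta(q-q^{-1})\geq\sqrt{45}$ and $64/(63\sqrt{45})<0.152$. In all cases, Lemma \ref{LemDrift}(1) yields
\begin{equation}\label{EqStep}
\langle\omega\rangle_i\leq\langle\alpha+\pi\rangle_{i+1}+0.152 .
\end{equation}

\emph{Step 2: the two halves.} Let $L=\lfloor(m-1)/2\rfloor$, $Y=Y_L$ and $v=(Y_1,\dots,Y_{L-1})$. The conjugate of $u_{vY}$ is associated to the conjugate word, and $2L<m$. By \eqref{EqFusion} and the minimality of $m$, the product $\ov{u_{vY}}\otimes u_{vY}$ contains the trivial $1$-morphism at most once. Thus $u_{vY}$ is simple.

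It follows that $T$ is obtained from a standard duality vector of $u_{vY}$ by applying a multiple of an isometry to its right leg. The state induced by $T$ on the first $L$ factors is therefore the state $\tau$ of $u_{vY}$. The projection onto $u_{vY}$ is dominated by the projection onto $u_v\otimes Y$, and both commute with $\rho$. Using \eqref{EqGrowth}, we obtain for every positive operator $y$ on $F(Y)$
\begin{equation*}
\langle y\rangle_L\leq\frac{d(u_v)\,d(Y)}{d(u_{vY})}\,\tau(y)\leq(1+q_Y^{-2})\,\tau(y).
\end{equation*}
Take $y=1-\omega$ and apply Lemma \ref{LemDrift}(3). If $|Y|$ is odd, then $q_Y\geq q$ and the right-hand side is at most $z$. If $|Y|$ is even, then $d(Y)\geq[3]$ and $q_Y\geq q^2$, so it is at most $(1+z^2)(1/9+2z^2)<0.158$. The same argument applies to the last $L$ letters, with $\tau'$ in place of $\tau$. Hence
\begin{equation}\label{EqEnds}
\langle\omega\rangle_L\geq0.842\qquad\text{and}\qquad\langle\alpha+\pi\rangle_{m-L+1}\leq0.158 .
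\end{equation}

\emph{Step 3: the middle.} At most two legs lie strictly between the legs $L$ and $m-L+1$. For each of them, $\langle\alpha+\pi\rangle_i\leq\langle\omega\rangle_i+1/9$ by \eqref{EqPi} and Lemma \ref{LemDrift}(1). Applying \eqref{EqStep} at most three times, we deduce from \eqref{EqEnds} that
\begin{equation*}
0.842\leq3\times0.152+\frac29+0.158<0.837,
\end{equation*}
which is a contradiction.
\end{proof}

\subsection{Intertwiners and fusion rules}

We can now describe $\QQ$ completely. A word $w$ with $m$ letters is \emph{closed} if it starts and ends at the same vertex. Let $p$ be a noncrossing pair partition of $\{1,\dots,m\}$. We try to reduce $w$ along $p$: We choose a block made of two adjacent letters, replace them by the invertible $1$-morphism contained in their product, absorb it into a neighbouring letter, and continue. We say that $p$ is \emph{admissible} if all the pairs met in this way are matched and the final invertible $1$-morphism is trivial. Composing the corresponding cups then gives a $2$-morphism $T_p:1\to Y_1\cdots Y_m$, well defined up to a scalar.

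\begin{thm}\label{ThmMain}
Let $\delta\geq3$, let $\Gamma$ be a group and let $\QQ$ be a saturated $2$-category over $\TL*\Gamma$.
\begin{enumerate}
\item Each $u_w$ is simple, and each simple non-invertible $1$-morphism is isomorphic to some $u_w$.
\item Two non-empty words $(Y_1,\dots,Y_m)$ and $(Y'_1,\dots,Y'_n)$ give isomorphic $1$-morphisms if and only if $m=n$ and there are invertible $g_0,\dots,g_m$, with $g_0$ and $g_m$ trivial, such that $Y'_i\simeq g_{i-1}^{-1}Y_ig_i$ for all $i$.
\item The fusion rules are given by \eqref{EqFusion}, and they are multiplicity-free.
\item For a closed word, $\Hom(1,Y_1\cdots Y_m)$ is spanned by the $T_p$, where $p$ runs over the admissible noncrossing pair partitions.
\end{enumerate}
\end{thm}

\begin{proof}
Let us compute $\Hom(u_w,u_{w'})\simeq\Hom(1,\ov{u_w}\otimes u_{w'})$ by iterating \eqref{EqFusion}. By Proposition \ref{PropNoRelation}, this space is zero unless all the letters cancel and leave the trivial $1$-morphism, and it is then one-dimensional. The first cancellation requires $Y'_1\simeq Y_1g_1$, the second one requires $g_1Y'_2\simeq Y_2g_2$, and so on. This proves (2) and the simplicity of $u_w$.

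By Proposition \ref{PropGeneration}, a simple non-invertible $1$-morphism is a summand of a product of atoms. Formula \eqref{EqFusion} decomposes such a product into invertible $1$-morphisms and $1$-morphisms $u_w$, which completes (1). The summands of $u_w\otimes u_{w'}$ have different numbers of letters, whence (3).

Finally, $\Hom(1,u_w)=0$ for $m\geq1$. Any element of $\Hom(1,Y_1\cdots Y_m)$ is thus a sum of $2$-morphisms which factor through a cup, and (4) follows by induction on $m$.
\end{proof}

\begin{thm}\label{ThmQG}
Let $\HH$ be a compact quantum group with a free model, for instance one of those in Proposition \ref{PropModels}. Let $\G$ be a compact quantum group containing $\HH$ as a closed quantum subgroup. Assume that $\G$ is generated by representations whose restrictions to $\HH$ are irreducible. Then there are a $2$-category $\QQ$ as in Theorem \ref{ThmMain} and a vertex $o$ such that
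\begin{equation*}
\Rep\G\simeq\QQ(o,o).
\end{equation*}
In particular, the irreducible representations of $\G$ are the one-dimensional ones and the $u_w$, for closed words $w$ based at $o$. Their equivalences, fusion rules and intertwiners are those of Theorem \ref{ThmMain}.
\end{thm}

\begin{proof}
Composing the restriction functor with the free model makes $\Rep\G$ a $2$-category over $\TT$ with one vertex. We apply Proposition \ref{PropSaturation} and Theorem \ref{ThmMain}.
\end{proof}

\begin{ex}
Let $\G=\HH=S_N^+$. The standard representation has image $x_2$ and is not an atom. Proposition \ref{PropGeneration} replaces it by an atom $Y$ of dimension $\sqrt N$, such that $Y\ov Y$ is the permutation representation. The irreducible representations correspond to the runs $(Y,\ov Y,\dots,Y,\ov Y)$, and \eqref{EqFusion} gives the fusion rules of \cite{Ban99}. For the overgroup $\G=O_{N-1}^+$ of the same $\HH$, the fundamental representation is itself an atom, of length two.
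\end{ex}

\section{Special cases}\label{SecSpecial}

\subsection{The quantum groups $O_N^+$ and $S_N^+$}

We first locate the original generators among the $1$-morphisms $u_w$.

\begin{prop}\label{PropStraight}
In a saturated $2$-category over $\TT$, any straight $X$ of positive length is isomorphic to a product $X_1\cdots X_n$, in which each $X_i$ is an atom or is associated to a run of atoms of length one. The corresponding factorization of $F(X)$ takes place at cut points.
\end{prop}

\begin{proof}
By Theorem \ref{ThmMain}, we have $X\simeq u_w$. Let $X_1,\dots,X_n$ be associated to the maximal runs of $w$. Their images have a simple product, so they are simple and meet at cut points. Suppose that one of the runs consists of $m\geq2$ atoms of length $l\geq2$. The image of their product has simple summands of lengths $ml$ and $ml-2$. The ranges of the cups only contain words of length at most $(m-2)l<ml-2$. Both summands thus lie in $F(X_i)$, which contradicts its simplicity.
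\end{proof}

When $\Gamma$ is trivial there is no interior cut point, and only two possibilities remain.

\begin{thm}\label{ThmCable}
Let $\delta\geq3$ and $k\geq1$. Let $X$ be a $1$-morphism in a $2$-category over $\TL$, with $F(X)=x_k$. Then either $\Hom(1,(X\ov X)^{\otimes n})$ is spanned by noncrossing pairings of the $2n$ legs for all $n$, or it is equal to $\Hom_{\TL}(1,x_k^{\otimes2n})$ for all $n$.
\end{thm}

\begin{proof}
We saturate and apply Proposition \ref{PropStraight}, in which there can only be one factor. If $X$ is an atom, the first alternative holds by Theorem \ref{ThmMain}(4). Otherwise $X\ov X$ is a summand of $(Y\ov Y)^{\otimes k}$, for an atom $Y$ with image $x$. The duality morphisms of $Y$ already produce all the Temperley--Lieb diagrams on its alternating products, so that the second alternative holds.
\end{proof}

In other words, the subfactor planar algebra of the Jones--Wenzl projection $x_k$ has no planar $*$-subalgebra besides itself and Temperley--Lieb.

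Let now $\HH$ be $O_N^+$ or $S_N^+$ and let $u$ be a non-trivial irreducible representation of $\HH$, of dimension $M$. In a suitable basis its coefficients are self-adjoint, and they define a closed quantum subgroup $\HH_u\subset O_M^+$. We denote by $\pm\HH_u$ the quantum subgroup generated by $\HH_u$ and $-1$. It has the same fixed vectors as $\HH_u$ in even tensor powers and none in odd ones. Recall that the \emph{projective version} of a compact matrix quantum group $(\G,v)$ is generated by the coefficients of $v\otimes\ov v$.

\begin{thm}\label{ThmDynkin}
Let $\HH=O_N^+$ with $N\geq3$ or $\HH=S_N^+$ with $N\geq9$, and let $u$ be any non-trivial irreducible representation of $\HH$.
\begin{enumerate}
\item If $\HH_u\subset\G\subset U_M^+$, then $\G$ has the same projective version as $\HH_u$ or as $U_M^+$.
\item If $\HH_u\subset\G\subset O_M^+$, then $\G$ is equal to $\HH_u$, $\pm\HH_u$ or $O_M^+$.
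\end{enumerate}
\end{thm}

\begin{proof}
The free model of $\HH$ is fully faithful and sends $u$ to some $x_k$. Assertion (1) follows from Theorem \ref{ThmCable}, applied to the fundamental representation $v$ of $\G$, and from Tannaka--Krein duality.

For (2), we have $\ov v=v$. If $v$ is an atom, Theorem \ref{ThmMain}(4) shows that the fixed vectors of all the powers of $v$ are spanned by noncrossing pairings, so that $\G=O_M^+$. Otherwise $\G$ and $\HH_u$ have the same fixed vectors in even powers. If $\G$ has none in odd powers, then $\G=\pm\HH_u$. Suppose that it has a non-zero one $T$, and let $S$ be a fixed vector of $\HH_u$ in an odd power. Then $S\otimes T$ is fixed by $\G$, and so is $(1\otimes T^*)(S\otimes T)=\|T\|^2S$. Hence $\G=\HH_u$.
\end{proof}

\begin{rem}
Take any fixed vector in a tensor power of $u$ which is not a combination of noncrossing pairings of its legs. By Theorem \ref{ThmDynkin}, its stabilizer in $O_M^+$ is $\HH_u$ or $\pm\HH_u$. Any single invariant of this kind thus recovers the quantum group up to a sign.
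\end{rem}

\subsection{The role of the hypotheses}

Irreducibility cannot be dropped from Theorem \ref{ThmQG}. The quantum group $O_N^+\times SU(3)$ acts irreducibly on $\C^N\otimes\C^3$ and contains $O_N^+$, but its fusion rules have multiplicities. This hypothesis excludes the permutation representation of $S_N^+$, so that we do not classify the quantum groups between $S_N^+$ and $O_N^+$. Note also that for non-trivial $\Gamma$ we obtain the structure of the overgroups, and not a list of them.

Some restriction on $\delta$ is necessary as well. For $\delta=2$, the even part of $\TL$ is $\Rep SO(3)$, and the inclusion $SO(3)\subset SU(3)$ from Dynkin's list violates Theorem \ref{ThmMain}(3). The bound $\delta\geq3$, on the other hand, comes from our estimates, chiefly from Step 3 of Proposition \ref{PropNoRelation}. We have not been able to remove it. Among the cases left out are $S_N^+$, $S_N'^+$ and $H_N^{s+}$ for $5\leq N\leq8$.

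\begin{question}
Does Theorem \ref{ThmMain} hold for every $\delta>2$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Ban96} T. Banica, \emph{Th\'eorie des repr\'esentations du groupe quantique compact libre $O(n)$}, C. R. Acad. Sci. Paris \textbf{322} (1996).

\bibitem{Ban97} T. Banica, \emph{Le groupe quantique compact libre $U(n)$}, Comm. Math. Phys. \textbf{190} (1997).

\bibitem{Ban99} T. Banica, \emph{Symmetries of a generic coaction}, Math. Ann. \textbf{314} (1999).

\bibitem{BS} T. Banica and R. Speicher, \emph{Liberation of orthogonal Lie groups}, Adv. Math. \textbf{222} (2009).

\bibitem{BV} T. Banica and R. Vergnioux, \emph{Fusion rules for quantum reflection groups}, J. Noncommut. Geom. \textbf{3} (2009).

\bibitem{Bis} D. Bisch, \emph{A note on intermediate subfactors}, Pacific J. Math. \textbf{163} (1994).

\bibitem{CHJP} Q. Chen, R. Hern\'andez Palomares, C. Jones and D. Penneys, \emph{Q-system completion for C* 2-categories}, J. Funct. Anal. \textbf{283} (2022).

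\bibitem{Dyn} E.B. Dynkin, \emph{Maximal subgroups of the classical groups}, Trudy Moskov. Mat. Obshch. \textbf{1} (1952).

\bibitem{Fre14} A. Freslon, \emph{Fusion (semi)rings arising from quantum groups}, J. Algebra \textbf{417} (2014).

\bibitem{Fre17} A. Freslon, \emph{On the partition approach to Schur--Weyl duality and free quantum groups}, Transform. Groups \textbf{22} (2017).

\bibitem{FW} A. Freslon and M. Weber, \emph{On the representation theory of partition (easy) quantum groups}, J. Reine Angew. Math. \textbf{720} (2016).

\bibitem{FW2} A. Freslon and M. Weber, \emph{Discrete quantum subgroups of free unitary quantum groups}, arXiv:2403.01526.

\bibitem{GW1} D. Gromada and M. Weber, \emph{Intertwiner spaces of quantum group subrepresentations}, arXiv:1811.02821.

\bibitem{GW2} D. Gromada and M. Weber, \emph{Generating linear categories of partitions}, arXiv:1904.00166.

\bibitem{HK} M. Hoshino and K. Kitamura, \emph{A note on quantum subgroups of free quantum groups}, arXiv:2403.11151.

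\bibitem{Jon} V.F.R. Jones, \emph{Quadratic tangles in planar algebras}, Duke Math. J. \textbf{161} (2012).

\bibitem{Kat} N.M. Katz, \emph{Gauss sums, Kloosterman sums, and monodromy groups}, Ann. of Math. Stud. 116, Princeton, 1988.

\bibitem{KL} L.H. Kauffman and S. Lins, \emph{Temperley--Lieb recoupling theory and invariants of $3$-manifolds}, Ann. of Math. Stud. 134, Princeton, 1994.

\bibitem{LT} F. Lemeux and P. Tarrago, \emph{Free wreath product quantum groups: the monoidal category, approximation properties and free probability}, J. Funct. Anal. \textbf{270} (2016).

\bibitem{Liu} Z. Liu, \emph{Exchange relation planar algebras of small rank}, Trans. Amer. Math. Soc. \textbf{368} (2016).

\bibitem{Maa} L. Maassen, \emph{The intertwiner spaces of non-easy group-theoretical quantum groups}, arXiv:1808.07693.

\bibitem{Muz} M.E. Muzychuk, \emph{Subschemes of the Johnson scheme}, European J. Combin. \textbf{13} (1992).

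\bibitem{NT} S. Neshveyev and L. Tuset, \emph{Compact quantum groups and their representation categories}, Cours Sp\'ecialis\'es 20, Soc. Math. France, 2013.

\bibitem{Rau} S. Raum, \emph{Isomorphisms and fusion rules of orthogonal free quantum groups and their free complexifications}, Proc. Amer. Math. Soc. \textbf{140} (2012).

\bibitem{RW} S. Raum and M. Weber, \emph{The full classification of orthogonal easy quantum groups}, Comm. Math. Phys. \textbf{341} (2016).

\bibitem{Wan} S. Wang, \emph{Free products of compact quantum groups}, Comm. Math. Phys. \textbf{167} (1995).

\bibitem{Web} M. Weber, \emph{On the classification of easy quantum groups}, Adv. Math. \textbf{245} (2013).

\bibitem{Wor} S.L. Woronowicz, \emph{Tannaka--Krein duality for compact matrix pseudogroups. Twisted $SU(N)$ groups}, Invent. Math. \textbf{93} (1988).

\end{thebibliography}

\end{document}
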